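\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\C}{\mathfrak C}
\newcommand{\D}{\mathfrak D}
\newcommand{\E}{\mathfrak E}
\newcommand{\M}{\mathfrak M}
\newcommand{\J}{\mathcal J}
\newcommand{\R}{\mathcal R}
\newcommand{\RN}{\mathrm{RN}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}

\begin{document}

\title{On Maharam's theorem for Jordan algebras of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

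\begin{abstract}
Borodulin-Nadzieja and D\v zamonja embedded every Boolean algebra supporting a non-atomic uniformly regular measure into the Jordan algebra of the Lebesgue measure. We find the exact form of their theorem for every infinite cardinal $\kappa$. An algebra with a strictly positive finitely additive measure is metrically isomorphic to a uniformly dense subalgebra of the Jordan algebra of $2^\kappa$ if and only if the measure is homogeneous of type $\kappa$ and the Radon--Nikodym theorem holds over all finite joins from some club of countable subalgebras. In uniform density $\aleph_n$ joins of $n$ subalgebras suffice, and this number is optimal.

Without the Radon--Nikodym condition, uniqueness fails as badly as possible. For every uncountable $\kappa$, the free algebra on $\kappa$ generators supports $2^\kappa$ homogeneous measures of type $\kappa$ whose Jordan algebras are pairwise non-embeddable.
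\end{abstract}

\maketitle

\section{Introduction}

By Maharam's theorem \cite{Maharam}, a homogeneous probability algebra is determined by one cardinal $\kappa$: it is the measure algebra of the product measure $\lambda_\kappa$ on $2^\kappa$. For a finitely additive measure there is a smaller completion, which retains much more of the original algebra. It consists of the elements that can be approximated in measure both from inside and from outside, and is called the Jordan extension. The Jordan extension of the clopen algebra of $2^\kappa$ with $\lambda_\kappa$ is denoted by $\J^\kappa$. We ask which measures have $\J^\kappa$ as their Jordan extension.

For $\kappa=\om$ the answer is known. Borodulin-Nadzieja and D\v zamonja \cite[Section 4]{BD} showed that every non-atomic uniformly regular measure has Jordan extension $\J^\om$, so that the algebra supporting it embeds metrically into $\J^\om$. A topological form of this uniqueness result is due to Mercourakis \cite{Mercourakis}. The authors of \cite{BD} set the goal of a full analogue of Maharam's theorem, with uniform density as the invariant. They suggested in \cite[Section 5]{BD} that uniqueness might hold at least among algebras with a common dense subalgebra. Ameen \cite{Ameen} later showed that the countable theorem does not extend verbatim to all cardinals. On the positive side, Grekas and Mercourakis \cite{GM} compared Haar measures with product measures by means of the structure theory of compact groups.

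We give a necessary and sufficient condition, valid for every $\kappa$. Maharam's induction takes conditional expectations over the part of the algebra that has already been dealt with. For finitely additive measures the Radon--Nikodym theorem can fail (see \cite{Maynard}), so these conditional expectations need not be Riemann integrable. This turns out to be the only obstruction. Say that a measure has $\RN_n$ if there is a club of countable subalgebras such that conditional expectations over the join of any $n$ of them are Riemann integrable. Theorem \ref{main} states that \emph{the Jordan extension is $\J^\kappa$ if and only if the measure is homogeneous of type $\kappa$ and has $\RN_n$ for all $n$}.

Theorem \ref{equiv} drops homogeneity: the same conditions characterize the subalgebras of $\J^\kappa$ that have an independent complement. It also shows that in uniform density $\aleph_n$ the single condition $\RN_n$ implies all the others. As $\RN_0$ is vacuous, the embedding theorem of \cite{BD} is the case $n=0$. We deduce a decomposition theorem, and identify the Jordan algebra of every infinite homogeneous space of a compact group.

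The remaining sections show that the hypotheses are sharp. By Theorem \ref{hierarchy}, $\RN_n$ does not suffice at $\aleph_{n+1}$. Theorem \ref{many} refutes the uniqueness suggested in \cite{BD} at every uncountable $\kappa$. Even when the Boolean algebra, the measure algebra and the uniform density are all those of $\lambda_\kappa$, there are $2^\kappa$ Jordan extensions, none of which embeds into another or into any $\J^\theta$. All results are in ZFC.

The set-theoretic form of our criterion comes from the theory of projective and Cohen algebras, due to Haydon, \v S\v cepin, Koppelberg and Shapiro (see \cite{Haydon,HS}) and to Balcar, Jech and Zapletal \cite{BJZ}. The closest model is the work of Milovich \cite{Milovich}. He characterizes projective algebras by finite joins from a club, using a method of Davies \cite{Davies}, and separates the levels $\aleph_n$ by hypergraph examples. We carry this scheme over to measures. Theorem \ref{many} uses Shelah's families of trees \cite{Shelah}. We construct these for regular $\kappa$, and rely on \cite{Shelah} for singular $\kappa$.

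\section{Basic definitions}

The letter $\kappa$ denotes an infinite cardinal. Measures on Boolean algebras are finitely additive, strictly positive and of total mass one. A \emph{metric embedding} is a measure-preserving Boolean homomorphism, and $\cong$ denotes metric isomorphism. The free algebra $\Free(\kappa)$ is the clopen algebra of $2^\kappa$, and it carries $\lambda_\kappa$ unless we say otherwise.

If $\A$ supports $\mu$, then its completion $\M(\A)$ in the metric $\mu(a\bigtriangleup b)$ is a probability algebra. We may therefore work with subalgebras of a probability algebra $(\M,\mu)$. We treat the elements of $\M$ as events, and all relations between functions hold almost everywhere. The \emph{join} $\gen{\B_i\colon i\in I}$ of some subalgebras is the algebra they generate by finite Boolean operations. We write $\ol\B$ for the metric closure of $\B$, and $E_\B$ for the conditional expectation onto $\ol\B$.

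The measure $\mu$ on $\A$ is \emph{homogeneous of type $\kappa$} if every nonzero principal ideal of $\M(\A)$ has density character $\kappa$. Maharam's theorem says that $\M(\A)$ is then generated by $\kappa$ independent random variables uniformly distributed on $[0,1]$. We also use the standard fact that a probability algebra of density at most $\kappa$ is homogeneous of type $\kappa$ if it contains $\kappa$ independent events of the same measure $p\in(0,1)$.

The \emph{Jordan extension} of $\B$ is the algebra
\[
\J(\B)=\{x\in\M\colon \forall\eps>0\ \exists b,b'\in\B\ \ (b\le x\le b',\ \mu(b'\setminus b)<\eps)\}.
\]
In \cite{BD} it is formed inside the Boolean completion of $\B$. The map $x\mapsto\sup\{b\in\B\colon b\le x\}$ identifies the two versions. Put $\J^\kappa=\J(\Free(\kappa))$.

A subalgebra $\B$ of $\A$ is \emph{uniformly dense} if $\A\sub\J(\B)$. The \emph{uniform density} $\ur(\mu)$ is the least size of such a subalgebra. The measure is \emph{uniformly regular} if $\ur(\mu)\le\om$, and \emph{uniformly $\kappa$-regular} if its restriction to each nonzero element of $\A$ has uniform density $\kappa$. Note that $\A$ is metrically isomorphic to a uniformly dense subalgebra of $\J^\kappa$ exactly when $\J(\A)\cong\J^\kappa$.

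A function $f$ is \emph{squeezed} by a family of functions if for each $\eps>0$ the family contains $g,h$ with $g\le f\le h$ and $\int(h-g)<\eps$. Let $\R(\B)$ be the set of functions squeezed by the $\B$-simple functions. These are the \emph{Riemann integrable} functions over $\B$.

\begin{lem}\label{basic}
\begin{enumerate}[(a)]
\item $\R(\B)$ is a uniformly closed algebra, and it contains every function that it squeezes.
\item If $f\in\R(\B)$ and $\mu[f=t]=0$, then $[f<t]\in\J(\B)$. Also, $1_x\in\R(\B)$ if and only if $x\in\J(\B)$.
\item If $\C\sub\J(\B)$, then $\R(\C)\sub\R(\B)$ and $\J(\C)\sub\J(\B)$. Hence the Jordan extension of a join depends only on the Jordan extensions of its terms.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) only products need comment. After adding constants and truncating, we may take the bounds for each factor to satisfy $0\le g\le f\le h\le\|f\|_\infty$, and then multiply the bounds.

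For (b), let $g\le f\le h$ with $g,h$ simple. Then $[h<t]\le[f<t]\le[g<t]$. For every $\delta>0$, the difference of the outer two events has measure at most $\mu[|f-t|<\delta]+\delta^{-1}\int(h-g)$. Choosing first $\delta$ and then $g,h$ makes this as small as we like. The assertion about indicators follows by taking $t=1/2$. Part (c) follows from (a) and (b).
\end{proof}

\begin{defi}
A subalgebra $\B\sub\J(\A)$ is \emph{Radon--Nikodym} (briefly, \emph{RN}) in $\A$ if $E_\B1_a\in\R(\B)$ for all $a\in\A$.
\end{defi}

For $\B\sub\A$ this can be said without any completion. For all $a\in\A$ and $\eps>0$ there should be a finite partition of unity $(b_i)$ in $\B$ and reals $s_i\le t_i$ such that $\sum_i(t_i-s_i)\mu(b_i)<\eps$ and
\[
s_i\,\mu(b)\le\mu(a\land b)\le t_i\,\mu(b)\qquad\text{whenever } b\in\B,\ b\le b_i.
\]

Conditional expectations preserve order and integrals, so they preserve squeezing. Thus if $\B$ is RN in $\A$, then $E_\B$ maps $\R(\A)$ into $\R(\B)$. In particular, the notion depends only on $\J(\A)$ and $\J(\B)$. By Lemma \ref{basic}(b),
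\begin{equation}\label{closure}
\text{if $\B$ is RN in $\A$, then }\A\cap\ol\B\sub\J(\B).
\end{equation}

A \emph{club} for $\A$ is a family of countable subalgebras which is closed under unions of increasing sequences and is cofinal among the countable subsets of $\A$.

\begin{defi}
Let $n<\om$. The pair $(\A,\mu)$ has $\RN_n$ if there is a club $\mathcal C$ such that $\gen{\B_1,\dots,\B_n}$ is RN in $\A$ for all $\B_1,\dots,\B_n\in\mathcal C$, repetitions allowed. It has $\RN_\om$ if it has $\RN_n$ for all $n$.
\end{defi}

The empty join $\{\mathbf 0,\mathbf 1\}$ is always RN, so $\RN_0$ always holds. A countable intersection of clubs is a club, so $\RN_\om$ is witnessed by a single club. In examples the following notion is easier to verify.

\begin{defi}
An \emph{RN sequence} for $\A$ is a sequence $(\C_\alpha)_{\alpha<\gamma}$ of countable subalgebras of $\J(\A)$ such that the algebras $\B_\alpha=\gen{\C_\beta\colon\beta<\alpha}$ satisfy $\J(\B_\gamma)=\J(\A)$ and
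\[
E_{\B_\alpha}1_c\in\R(\B_\alpha)\qquad(\alpha<\gamma,\ c\in\C_\alpha).
\]
\end{defi}

For instance, a measure on $\Free(\kappa)$ has an RN sequence if the conditional distribution of each coordinate is a continuous function of the preceding coordinates. So does any algebra generated by independent events.

\section{A characterization of the Jordan algebras $\J^\kappa$}

This section is devoted to the following two theorems.

\begin{thm}\label{main}
Let $\A$ support $\mu$. Then $(\A,\mu)$ is metrically isomorphic to a uniformly dense subalgebra of $\J^\kappa$ if and only if it is homogeneous of type $\kappa$ and has $\RN_\om$.
\end{thm}

\begin{thm}\label{equiv}
Let $\A$ support $\mu$, with $\ur(\mu)\le\kappa$. The following are equivalent.
\begin{enumerate}[(i)]
\item $(\A,\mu)$ has $\RN_\om$.
\item $(\A,\mu)$ has an RN sequence.
\item The free product $\A\otimes\Free(\kappa)$ with the measure $\mu\otimes\lambda_\kappa$ has Jordan extension isomorphic to $\J^\kappa$.
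\item There are a metric embedding $\varphi\colon\A\to\J^\kappa$ and a subalgebra $\D\sub\J^\kappa$, stochastically independent of $\varphi[\A]$, such that $\gen{\varphi[\A],\D}$ is uniformly dense in $\J^\kappa$.
\end{enumerate}
If $\kappa=\aleph_n$ with $n<\om$, then these conditions are also equivalent to $\RN_n$.
\end{thm}

We begin with a relative form of the countable case. The variable $U$ below is a conditional distribution transform, as in \cite{Rosenblatt}. The point is that both the transform and its inverse preserve Riemann integrability.

\begin{lem}\label{step}
Let $\B,\C\sub\M$ be subalgebras such that $\C$ is countable and $E_\B1_c\in\R(\B)$ for all $c\in\C$. Suppose that some $\ol{\gen{\B,\C}}$-measurable variable $V$ is uniformly distributed on $[0,1]$ and independent of $\B$. Then there is an algebra $\D\cong\Free(\om)$, independent of $\B$, with
\[
\J(\gen{\B,\C})=\J(\gen{\B,\D}).
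\]
\end{lem}

\begin{proof}
Write $E=E_\B$. Choose finite partitions of unity $P_n\sub\C$, each refining the previous one, which together generate $\C$. Order each $P_n$ linearly, so that if $c$ precedes $c'$ in $P_n$, then the parts of $c$ precede those of $c'$ in $P_{n+1}$. The functions $m_n=\max_{c\in P_n}E1_c$ form a decreasing sequence.

\medskip
CLAIM. $m_n\to0$ almost everywhere.
\medskip

Fix $k$ and put $v_j=[(j-1)/k\le V<j/k]$ for $1\le j\le k$. Then $E1_{v_j}=1/k$. For large $n$ there is a partition of unity $w_1,\dots,w_k$ in $\gen{\B,P_n}$ with $\sum_j\mu(v_j\bigtriangleup w_j)<1/k$. Let $c\in P_n$. Each $c\land w_j$ is the meet of $c$ with an element of $\B$. So there are disjoint $b_1,\dots,b_k\in\B$ with union $\mathbf 1$ and $c\land b_j\le w_j$. It follows that $1_{b_j}E1_c\le E1_{w_j}$. Therefore
\[
m_n\le\max_jE1_{w_j}\le\frac1k+\sum_jE1_{v_j\bigtriangleup w_j},
\]
and $\int m_n\le2/k$. This proves the claim.
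\medskip

For $c\in P_n$ let $l^n_c$ be the sum of $E1_{c'}$ over the predecessors $c'$ of $c$ in $P_n$, and let $r^n_c=l^n_c+E1_c$. These functions belong to $\R(\B)$. Hence
\[
U_n^-=\sum_{c\in P_n}l^n_c1_c\qquad\text{and}\qquad U_n^+=\sum_{c\in P_n}r^n_c1_c
\]
belong to $\R(\gen{\B,\C})$. The sequence $(U_n^-)$ increases, $(U_n^+)$ decreases, and $0\le U_n^+-U_n^-\le m_n$. By Lemma \ref{basic}(a), their common limit $U$ is in $\R(\gen{\B,\C})$.

For a continuous function $\psi$ on $[0,1]$,
\[
E\psi(U_n^-)=\sum_{c\in P_n}\psi(l^n_c)(r^n_c-l^n_c).
\]
At almost every point this is a Riemann sum for $\psi$ of mesh $m_n$. So $E\psi(U)=\int_0^1\psi$, which means that $U$ is uniformly distributed and independent of $\B$. Let $\D$ be generated by the events $[U<q]$ with $q$ dyadic. Then $\D\cong\Free(\om)$, and $\D\sub\J(\gen{\B,\C})$ by Lemma \ref{basic}(b).

Conversely, let $c\in P_n$. We have $c\le[l^n_c\le U\le r^n_c]$. By independence the latter event has measure $\int(r^n_c-l^n_c)=\mu(c)$, and the events $[U=l^n_c]$ and $[U=r^n_c]$ are null. Thus
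\[
c=[U-r^n_c<0]\setminus[U-l^n_c<0].
\]
Since $U\in\R(\D)$, Lemma \ref{basic}(b) gives $c\in\J(\gen{\B,\D})$. Now apply Lemma \ref{basic}(c).
\end{proof}

The next lemma, with $\D$ trivial, shows in particular that $\RN_n$ is a property of the Jordan extension.

\begin{lem}\label{transfer}
Suppose that $\D$ is independent of $\A$ and that $\J(\gen{\A,\D})=\J(\A')$. If $\A'$ has $\RN_n$, then so does $\A$.
\end{lem}

\begin{proof}
Let $\mathcal C'$ witness $\RN_n$ for $\A'$. Take a large regular $\chi$ and consider the countable $N\prec H(\chi)$ that contain $\mu$, $\mathcal C'$ and the algebras involved. The traces $\A\cap N$ include a club for $\A$. By elementarity, $\A'\cap N\in\mathcal C'$ and
\[
\J(\A'\cap N)=\J(\gen{\A\cap N,\D\cap N}).
\]
Given such $N_1,\dots,N_n$, let $\B$ be the join of the $\A\cap N_i$ and let $\E$ be the join of the $\D\cap N_i$. By Lemma \ref{basic}(c), $\gen{\B,\E}$ has the same Jordan extension as the join of the $\A'\cap N_i$. So it is RN in $\gen{\A,\D}$. Moreover $\B$ is RN in $\gen{\B,\E}$, because $E_\B1_{b\land e}=\mu(e)1_b$ for $b\in\B$ and $e\in\E$. Hence $E_\B1_a=E_\B E_{\gen{\B,\E}}1_a\in\R(\B)$ for all $a\in\A$.
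\end{proof}

\begin{prop}\label{seq-club}
If $\A$ has an RN sequence, then it has $\RN_\om$.
\end{prop}

\begin{proof}
Let $(\C_\alpha)_{\alpha<\gamma}$ be an RN sequence. For $I\sub\gamma$ put $\B_I=\gen{\C_\alpha\colon\alpha\in I}$ and $E_I=E_{\B_I}$. For each $\alpha$ choose a countable $D_\alpha\sub\alpha$ such that $E_\alpha1_c\in\R(\B_{D_\alpha})$ for all $c\in\C_\alpha$. Call $I$ \emph{admissible} if $D_\alpha\sub I$ whenever $\alpha\in I$.

Unions of admissible sets are admissible, and every countable set lies in a countable admissible one. So the algebras $\B_I$ with $I$ countable and admissible form a club for $\B_\gamma$ which is closed under finite joins. By Lemma \ref{transfer}, it is enough to show that $\B_I$ is RN in $\B_\gamma$ for each admissible $I$. Fix such an $I$.

\medskip
CLAIM. If $f$ is bounded and $\ol{\B_\alpha}$-measurable, then $E_If=E_{I\cap\alpha}f$.
\medskip

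Put $g=f-E_{I\cap\alpha}f$. We show by induction on $\beta\in[\alpha,\gamma]$ that $g$ has integral zero over each element of $\B_{I\cap\beta}$. The only nontrivial step is from $\beta$ to $\beta+1$ with $\beta\in I$. Let $b\in\B_{I\cap\beta}$ and $c\in\C_\beta$. Then
\[
\int g\,1_b1_c=\int g\,1_bE_\beta1_c=0,
\]
since $g1_b$ is $\ol{\B_\beta}$-measurable and $1_bE_\beta1_c$ is $\ol{\B_{I\cap\beta}}$-measurable. Every element of $\B_{I\cap(\beta+1)}$ is a finite disjoint union of such elements $b\land c$. This proves the claim.
\medskip

We now prove by induction on $\alpha\le\gamma$ that $E_I$ maps $\R(\B_\alpha)$ into $\R(\B_I)$. By squeezing it suffices to consider indicators of elements of $\B_\alpha$, so the initial and limit steps are clear. For the successor step let $b\in\B_\alpha$ and $c\in\C_\alpha$. If $\alpha\in I$, then $E_I(1_b1_c)=1_cE_I1_b\in\R(\B_I)$. If $\alpha\notin I$, then two applications of the claim give
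\[
E_I(1_b1_c)=E_{I\cap\alpha}(1_b1_c)=E_{I\cap\alpha}(1_bE_\alpha1_c)=E_I(1_bE_\alpha1_c).
\]
This lies in $\R(\B_I)$ because $1_bE_\alpha1_c\in\R(\B_\alpha)$.
\end{proof}

\begin{prop}\label{club-seq}
Suppose that $(\A,\mu)$ has $\RN_\om$, or that it has $\RN_n$ and $\ur(\mu)\le\aleph_n$. Then $\A$ has an RN sequence. If in addition $\mu$ is homogeneous of type $\kappa$, then $\J(\A)\cong\J^\kappa$.
\end{prop}

\begin{proof}
Let $\mathcal C$ be a witnessing club. In the homogeneous case we first shrink it. Let $(V_\xi)_{\xi<\kappa}$ be independent uniform variables generating $\M=\M(\A)$, and let $\M_I$ be the closed subalgebra generated by the $V_\xi$ with $\xi\in I$. For $a\in\A$ choose a countable $I_a$ with $a\in\M_{I_a}$, and a countable $Z_a\sub\A$ whose closure contains $\M_{I_a}$. Keep only those $\C\in\mathcal C$ for which $Z_a\sub\C$ whenever $a\in\C$. They form a club, and each of them satisfies
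\begin{equation}\label{coordinates}
\ol\C=\M_{I(\C)},\qquad\text{where } I(\C)=\bigcup_{a\in\C}I_a.
\end{equation}

In either case, choose for each finite $s\sub\A$ an algebra $F(s)\in\mathcal C$ containing $s$ and all $F(t)$ with $t\subsetneq s$. Call $X\sub\A$ \emph{$F$-closed} if $F(s)\sub X$ for all finite $s\sub X$. Such sets are subalgebras. The countable ones are in $\mathcal C$, being countable directed unions of its members.

\medskip
CLAIM 1. If $\mathcal C$ witnesses $\RN_m$, then the join $\B$ of any $F$-closed sets $X_1,\dots,X_m$ is RN in $\A$.
\medskip

Let $a\in\A$. The function $E_\B1_a$ is measurable with respect to the closure of a countable subalgebra of $\B$. We may enlarge this subalgebra to $\B'=\gen{X_1',\dots,X_m'}$, with each $X_i'\sub X_i$ countable and $F$-closed. Then $E_\B1_a=E_{\B'}1_a\in\R(\B')\sub\R(\B)$.

\medskip
CLAIM 2. Every $F$-closed set $X$ is the union of a sequence $(\C_\alpha)_{\alpha<\gamma}$ in $\mathcal C$ such that, for each $\alpha<\gamma$, the set $\bigcup_{\beta<\alpha}\C_\beta$ is a union of finitely many $F$-closed sets. If $|X|\le\aleph_m$ with $m<\om$, then at most $m$ sets are needed.
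\medskip

This is Davies' argument, by induction on $|X|$. For countable $X$ take a sequence of length one. Otherwise write $X$ as the union of an increasing well-ordered chain of $F$-closed sets $X_\xi$ of smaller cardinality, and concatenate their sequences. The union of a proper initial segment then consists, for some $\xi$, of $\bigcup_{\zeta<\xi}X_\zeta$ together with the union of a proper initial segment of the sequence for $X_\xi$. The first of these sets is $F$-closed or empty, so the count goes up by at most one. This proves the claim.
\medskip

Apply Claim 2 to a uniformly dense $F$-closed set of size at most $\max(\ur(\mu),\om)$. By Claim 1, each $\B_\alpha=\gen{\C_\beta\colon\beta<\alpha}$ with $\alpha<\gamma$ is RN in $\A$. So $(\C_\alpha)$ is an RN sequence.

Now assume homogeneity. By \eqref{coordinates} we have $\ol{\B_\alpha}=\M_{K_\alpha}$, where $K_\alpha=\bigcup_{\beta<\alpha}I(\C_\beta)$. If $K_{\alpha+1}=K_\alpha$, then $\C_\alpha\sub\J(\B_\alpha)$ by \eqref{closure}, and we put $\D_\alpha=\{\mathbf0,\mathbf1\}$. Otherwise we apply Lemma \ref{step} to $\B_\alpha$, $\C_\alpha$ and any $V_\xi$ with $\xi\in K_{\alpha+1}\setminus K_\alpha$, and obtain $\D_\alpha\cong\Free(\om)$. In both cases $\D_\alpha$ is independent of $\ol{\B_\alpha}$ and
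\[
\J(\B_{\alpha+1})=\J(\gen{\B_\alpha,\D_\alpha}).
\]
By induction and Lemma \ref{basic}(c), $\J(\B_\alpha)=\J(\gen{\D_\beta\colon\beta<\alpha})$ for all $\alpha\le\gamma$. The algebras $\D_\alpha$ are independent, since $\D_\beta\sub\ol{\B_\alpha}$ for $\beta<\alpha$. Their join is therefore metrically isomorphic to some $\Free(\theta)$, and $\J(\A)\cong\J^\theta$. Comparing Maharam types gives $\theta=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sufficiency is Proposition \ref{club-seq}. Conversely, suppose that $\J(\A)\cong\J^\kappa$. Then $\M(\A)$ is the measure algebra of $\lambda_\kappa$, so $\mu$ is homogeneous of type $\kappa$. The algebra $\Free(\kappa)$ has $\RN_\om$ by Proposition \ref{seq-club}, and hence so does $\A$ by Lemma \ref{transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Propositions \ref{seq-club} and \ref{club-seq} give the equivalence of (i) and (ii), as well as the last assertion.

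Assume (ii). Appending the free generators one at a time gives an RN sequence for $\A\otimes\Free(\kappa)$. This algebra is homogeneous of type $\kappa$, because $\M(\A)$ has density at most $\kappa$. So (iii) follows from Proposition \ref{seq-club} and Theorem \ref{main}. Clearly (iii) implies (iv). Finally, (iv) implies (i) by Lemma \ref{transfer} with $\A'=\Free(\kappa)$.
\end{proof}

It follows that a Boolean algebra supports a homogeneous measure of type $\kappa$ with $\RN_\om$ if and only if it is isomorphic to a uniformly dense subalgebra of $\J^\kappa$. Uniform density matters here even for $\kappa=\om$, and the word ``dense'' in the second sentence of \cite[Theorem 4.1]{BD} should be read in this sense. Indeed, the Cohen algebra has a dense Cantor subalgebra and embeds into $\mathcal P(\om)$, hence into $\J^\om$. Yet by \cite[Section 4]{BD} it supports no uniformly regular measure.

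\subsection{The decomposition into homogeneous parts}

The \emph{Maharam components} of $\mu$ are the atoms and the maximal homogeneous elements of $\M(\A)$. They form a countable partition of unity. We give atoms the type $0$ and put $\J^0=\{\mathbf0,\mathbf1\}$. A \emph{weighted sum} of countably many algebras $(\A_i,\mu_i)$ is the algebra $\prod_i\A_i$ with a measure $(a_i)\mapsto\sum_it_i\mu_i(a_i)$, where $t_i>0$ and $\sum_it_i=1$.

\begin{cor}
The algebra $\J(\A)$ is isomorphic to a weighted sum of algebras $\J^\theta$, with each $\theta$ zero or infinite, if and only if $\A$ has $\RN_\om$ and all Maharam components $e_i$ belong to $\J(\A)$. In that case it is the sum of the $\J^{\kappa_i}$ with weights $\mu(e_i)$, where $\kappa_i$ is the type of $e_i$.
\end{cor}

\begin{proof}
Such a sum has an RN sequence: start with the algebra generated by the units of the summands, and add the free generators one at a time. Its Maharam components are unions of those units, so they belong to the sum.

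For the converse we may assume that $\A=\J(\A)$, by Lemma \ref{transfer}. If $\B$ is RN in $\A$ and $e_i\in\B$, then $\B|e_i$ is RN in $\A|e_i$ with the normalized measure. The restrictions to $e_i$ of those members of a club that contain $e_i$ include a club for $\A|e_i$. Thus $\A|e_i$ has $\RN_\om$, and $\A|e_i=\J(\A|e_i)\cong\J^{\kappa_i}$. Finally, $\sum_i\mu(e_i)=1$ implies that $\bigvee_ia_i\in\J(\A)$ for any choice of $a_i\in\A|e_i$.
\end{proof}

The condition on the components is not automatic, and homogeneity in Theorem \ref{main} cannot be replaced by uniform $\kappa$-regularity. To see this, let $\kappa>\om$ and let $Q\sub2^\om$ be closed, nowhere dense and of positive measure. Take a continuous $p\colon2^\om\to[0,1/2]$ vanishing exactly on $Q$. In the measure algebra of $2^\om\times[0,1]^\kappa$, with coordinates $z$ and $V_\alpha$, let $\A$ be generated by the clopen subsets of $2^\om$ and the events $[V_\alpha<p(z)]$. Then $\A$ has an RN sequence. The type is $\om$ on $[z\in Q]$ and $\kappa$ on its complement. Every nonzero element of $\A$ meets this complement. So the measure is uniformly $\kappa$-regular, and $[z\in Q]\notin\J(\A)$.

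\subsection{Compact homogeneous spaces}

The following application needs no structure theory beyond the Peter--Weyl theorem. For Haar measure on the group itself, compare \cite{GM}.

\begin{cor}
Let $H$ be a closed subgroup of a compact group $G$. Suppose that $X=G/H$ has infinite weight $\kappa$, and let $\mu$ be its invariant Radon probability. Then the algebra $\A$ of Borel sets with null boundary, modulo null sets, is metrically isomorphic to $\J^\kappa$.
\end{cor}

\begin{proof}
If $x\in\J(\A)$, then both $x$ and its complement are represented by open sets, namely by unions of interiors of inner approximations. These open sets are disjoint because $\mu$ has full support, so their boundaries are null. Hence $\J(\A)=\A$. Note also that $1_a$ is squeezed by $C(X)$ for each $a\in\A$.

Let $(N_\alpha)_{\alpha<\gamma}$ list the kernels of the finite-dimensional unitary representations of $G$. Put $K_\alpha=\bigcap_{\beta<\alpha}HN_\beta$, with $K_0=G$. The kernels are downward directed and have trivial intersection, so $K_\gamma=H$. Each $G/HN_\alpha$ is metrizable. Choose in it a countable algebra of Borel sets with null boundary which contains a base, and let $\C_\alpha\sub\A$ consist of their preimages in $X$.

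Regarding all functions as defined on $X$, we have $C(G/HN_\alpha)\sub\R(\C_\alpha)$. By the Stone--Weierstrass theorem and Lemma \ref{basic}(a), $C(G/K_\alpha)\sub\R(\B_\alpha)$, where $\B_\alpha=\gen{\C_\beta\colon\beta<\alpha}$. In particular $\A\sub\J(\B_\gamma)$.

For $f\in C(X)$ the function $gH\mapsto\int_{K_\alpha}f(gkH)\,dk$ belongs to $C(G/K_\alpha)$. It has the same integral as $f$ over each element of $\B_\alpha$, since the preimages of these elements in $G$ are right $K_\alpha$-invariant. So it equals $E_{\B_\alpha}f$. By squeezing, $\B_\alpha$ is RN in $\A$, and $(\C_\alpha)$ is an RN sequence.

The measure algebra $\ol\A$ of $\mu$ is atomless and $G$ acts ergodically on it, so it is homogeneous. By the Peter--Weyl theorem, $L^2(X)$ has an orthonormal basis of continuous functions whose span is uniformly dense in $C(X)$. The type is therefore $\kappa$, and Proposition \ref{seq-club} and Theorem \ref{main} apply.
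\end{proof}

\section{$\RN_n$ versus $\RN_{n+1}$}

We show that the bound $\aleph_n$ in Theorem \ref{equiv} is exact. The case $n=0$ will follow from Theorem \ref{many}. We use Kuratowski's free set theorem \cite{Kuratowski} in the following form. If $\kappa\ge\aleph_{n+1}$ and a countable set $I_t\sub\kappa$ is assigned to each $t\in[\kappa]^n$, then there is $s\in[\kappa]^{n+1}$ with $\xi\notin I_{s\setminus\{\xi\}}$ for all $\xi\in s$.

\begin{thm}\label{hierarchy}
Let $1\le n<\om$ and $\kappa\ge\aleph_{n+1}$. There is an algebra of size $\kappa$ supporting a homogeneous measure of type $\kappa$ which has $\RN_n$ but not $\RN_{n+1}$.
\end{thm}

\begin{proof}
Let $G$ be the group $2^\om$ with Haar measure $\lambda$, and let $Q\sub G$ be closed, nowhere dense and of positive measure. We work in the measure algebra of the product $G^{[\kappa]^n}$, with coordinates $x_t$. For $s\in[\kappa]^{n+1}$ put
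\[
w_s=\Big[\sum_{t\in[s]^n}x_t\in Q\Big].
\]
For $I\sub\kappa$ let $\A_I$ be generated by the clopen sets depending on coordinates in $[I]^n$ and by the $w_s$ with $s\sub I$. The algebra $\A=\A_\kappa$ has size $\kappa$ and is homogeneous of type $\kappa$. The algebras $\A_I$ with $I$ countably infinite form a club.

\medskip
CLAIM 1. This club witnesses $\RN_n$.
\medskip

Let $\B=\gen{\A_{I_1},\dots,\A_{I_n}}$ and $T=\bigcup_j[I_j]^n$. Then $E_\B$ integrates out the coordinates outside $T$. If $s\in[\kappa]^{n+1}$ and $[s]^n\sub T$, then two of the $n+1$ members of $[s]^n$ lie in the same $I_j$. Hence $s\sub I_j$ and $w_s\in\B$.

The indicator of an element of $\A$ is a linear combination of finite products $f=1_u\prod_{s\in S}1_{w_s}$ with $u$ clopen. The factors with $[s]^n\sub T$ can be taken out of $E_\B$, so assume that there are none. Fixing $y\in G^T$ turns each factor into a function of the remaining coordinates, and this function depends $L^1$-continuously on $y$. For $1_u$ this is clear. For $1_{w_s}$, at least one summand $x_t$ is left free. So the distance between the functions given by $y$ and $y'$ is $\lambda((Q+z)\bigtriangleup(Q+z'))$, where $z$ and $z'$ are the sums of the coordinates of $y$ and $y'$ over $[s]^n\cap T$. This tends to zero as $y'\to y$.

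All factors are bounded by one, so $E_\B f$ is a continuous function on $G^T$. It is thus a uniform limit of $\B$-simple functions.

\medskip
CLAIM 2. $\A$ does not have $\RN_{n+1}$.
\medskip

Suppose that a club $\mathcal C$ witnesses $\RN_{n+1}$. For each $t\in[\kappa]^n$ choose a countable $I_t\supseteq t$ with $\A_{I_t}\in\mathcal C$. Let $s$ be given by Kuratowski's theorem, and put $\B=\gen{\A_{I_t}\colon t\in[s]^n}$. Then $w_s\in\ol\B$, so $w_s\in\J(\B)$ by \eqref{closure}. Consequently there are $b_t\in\A_{I_t}$ with
\[
\mathbf0\ne\bigwedge_{t\in[s]^n}b_t\le w_s.
\]
Among the coordinates in $[s]^n$, the event $b_t$ depends only on $x_t$. By Fubini's theorem we can fix the coordinates outside $[s]^n$ so as to obtain sets $P_t\sub G$ of positive measure such that $\sum_tx_t\in Q$ for almost all $(x_t)\in\prod_tP_t$. The convolution of the $n+1\ge2$ functions $1_{P_t}$ is continuous and has positive integral. It vanishes almost everywhere on the dense open set $G\setminus Q$, and hence everywhere on $G$. This is a contradiction.
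\end{proof}

Claim 1 holds for every infinite $\kappa$. So the Jordan extension of this algebra is $\J^\kappa$ exactly when $\kappa\le\aleph_n$.

\section{Measures on uncountable free algebras}

Up to isomorphism there are at most $2^\kappa$ algebras of size at most $\kappa$ with a measure. So there are at most $2^\kappa$ Jordan extensions of uniform density $\kappa$. For uncountable $\kappa$ this bound is attained on a single algebra.

\begin{thm}\label{many}
For every uncountable $\kappa$ there are measures $\mu_i$, $i<2^\kappa$, supported by $\Free(\kappa)$, such that the pairs $\A_i=(\Free(\kappa),\mu_i)$ have the following properties.
\begin{enumerate}[(a)]
\item Each $\mu_i$ is homogeneous of type $\kappa$ and uniformly $\kappa$-regular.
\item If $i\ne j$, there is no metric embedding of $\A_i$ into $\J(\A_j)$.
\item There is no metric embedding of $\A_i$ into $\J^\theta$ for any $\theta$.
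\end{enumerate}
\end{thm}

We first describe the combinatorial input. Let $L,L'$ be sets of $\om$-sequences in $\kappa$. Say that $L$ \emph{escapes} $L'$ if, for all large regular $\chi$ and all $x\in H(\chi)$, there are $\eta\in L$ and elementary submodels $M_0\sub N_0\sub M_1\sub N_1\sub\cdots$ of $H(\chi)$ such that $x\in M_0$ and:
\begin{enumerate}
\item[(E1)] for every $n$, some finite initial segment of $\eta$ lies in $N_n\setminus M_n$;
\item[(E2)] for every $\nu\in L'$ and all sufficiently large $n$, no finite initial segment of $\nu$ lies in $N_n\setminus M_n$.
\end{enumerate}

\begin{thm}[Shelah]\label{trees}
For every uncountable $\kappa$ there are sets $L_i\sub\kappa^\om$, $i<2^\kappa$, of size at most $\kappa$, such that $L_i$ escapes $L_j$ whenever $i\ne j$.
\end{thm}

This is a consequence of \cite[Theorem 2.34]{Shelah}, which gives trees with $\om+1$ levels the full $(\kappa,\kappa,\aleph_0,\aleph_0)$-super-bigness property. By \cite[Section 1]{Shelah} it follows that there are $2^\kappa$ pairwise super-unembeddable such trees of size $\kappa$. Represent them as subtrees of $\kappa^{\le\om}$ and let the $L_i$ be their top levels. Then (E1) and (E2) follow from clauses (v) and (vi) of \cite[Definition 1.1]{Shelah}. The regular case is short, and we include it.

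\begin{proof}[Proof for regular $\kappa$]
For each $\delta<\kappa$ of cofinality $\om$ fix an increasing sequence $\eta_\delta$ with limit $\delta$. Split the set of these $\delta$ into $\kappa$ stationary sets. Taking unions along $2^\kappa$ pairwise incomparable subsets of $\kappa$, we get sets $S_i$ such that $S_i\setminus S_j$ is stationary for $i\ne j$. Put $L_i=\{\eta_\delta\colon\delta\in S_i\}$.

Given $x$, take a continuous increasing chain $(P_\alpha)_{\alpha<\kappa}$ of elementary submodels of $H(\chi)$ of size less than $\kappa$, with $x\in P_0$ and $\alpha\sub P_\alpha$. The set $C=\{\alpha\colon P_\alpha\cap\kappa=\alpha\}$ is a club in $\kappa$. Choose a limit point $\delta$ of $C$ in $S_i\setminus S_j$. Choose $\alpha_n\in C$ increasing to $\delta$ such that $\eta_\delta$ takes a value in each $[\alpha_n,\alpha_{n+1})$. Put $M_n=P_{\alpha_n}$ and $N_n=M_{n+1}$. An increasing sequence has a finite initial segment in $N_n\setminus M_n$ exactly when it takes a value in $[\alpha_n,\alpha_{n+1})$. For $\eta_\delta$ this happens for all $n$. For a sequence with any other limit it happens only finitely often.
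\end{proof}

Given $L\sub\kappa^\om$ of size at most $\kappa$, put $X_L=\kappa^{<\om}\cup L$. Work in the measure algebra of $[0,1]^{X_L}$, with coordinates $V_\xi$ for $\xi\in X_L$. For $t\in\kappa^{<\om}$ and $\eta\in L$ define
\[
r_t=[V_t<2^{-|t|-2}],\qquad
y_\eta=[V_\eta<1/3]\lor\Big([V_\eta<2/3]\setminus\bigvee_{k<\om}r_{\eta|k}\Big).
\]
Let $\A_L$ be generated by all $r_t$ and $y_\eta$. Since $\mu(\bigvee_kr_{\eta|k})\le1/2$, we have
\begin{equation}\label{bias}
\mu(y_\eta)\ge\frac12,\qquad \mu(y_\eta\land r_{\eta|k})=\frac13\,\mu(r_{\eta|k})\quad(k<\om).
\end{equation}

The event $y_\eta$ contains $[V_\eta<1/3]$ and is disjoint from $[V_\eta\ge2/3]$. So every elementary product of distinct generators has positive measure, and $\A_L$ is free on $\kappa$ generators. The events $r_t$ with $|t|=1$ are independent and of measure $1/8$, so the measure is homogeneous of type $\kappa$. Uniform density lies between the Maharam type and the size of the algebra, so the measure is also uniformly $\kappa$-regular.

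\begin{prop}\label{noembedding}
If $L$ escapes $L'$, then there is no metric embedding of $\A_L$ into $\J(\A_{L'})$.
\end{prop}

\begin{proof}
Suppose that $\varphi$ is such an embedding. Write $X=X_{L'}$, and from now on let $V_\xi$ denote the coordinates of $[0,1]^X$. For $Y\sub X$ let $\M_Y$ be the closed algebra generated by the coordinates in $Y$, and let $E_Y$ be the conditional expectation onto it. Take $\eta$, $M_n$ and $N_n$ as in the definition of escaping, with $\varphi$ and all the objects constructed above in $M_0$.

By \eqref{bias} there is $g\in\A_{L'}$ with $g\le\varphi(y_\eta)$ and $\mu(g)>1/3$. We have $g\in\M_S$, where $S$ consists of finitely many points of $X$ and of the finite initial segments of finitely many members of $L'$. The sets $N_n\setminus M_n$ are pairwise disjoint. So by (E2) we can fix $n$ with
\[
S\cap N_n\sub M_n.
\]
By (E1) there is $t=\eta|k\in N_n\setminus M_n$.

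\medskip
CLAIM. The event $\varphi(r_t)$ belongs to $\M_{X\cap N_n}$ and is independent of $\M_{X\cap M_n}$.
\medskip

By elementarity, $\varphi(r_t)$ depends on a countable set of coordinates which is an element of $N_n$, and hence a subset of $N_n$. This gives the first assertion.

Let $z$ be a finite intersection of events $[V_\xi<q]$ with $\xi\in X\cap M_n$ and $q$ rational. Then $z\in M_n$. The functions $1_{\varphi(r_u)}-\mu(r_u)$, $u\in\kappa^{<\om}$, are pairwise orthogonal. By Bessel's inequality, the set of those $u$ for which $\varphi(r_u)$ is not independent of $z$ is countable. This set belongs to $M_n$, so it is contained in $M_n$, and $t$ is not in it. The events $z$ are closed under intersections and generate $\M_{X\cap M_n}$. This proves the claim.
\medskip

The coordinates are independent and $g\in\M_S$, so $E_{X\cap N_n}1_g=E_{S\cap N_n}1_g$. By the choice of $n$ this function is $\M_{X\cap M_n}$-measurable. The claim now gives
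\[
\mu(g\land\varphi(r_t))=\int_{\varphi(r_t)}E_{X\cap N_n}1_g=\mu(g)\,\mu(r_t)>\frac13\,\mu(r_t).
\]
But $g\land\varphi(r_t)\le\varphi(y_\eta\land r_t)$, and by \eqref{bias} the latter has measure $\mu(r_t)/3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Take the sets $L_i$ from Theorem \ref{trees} and put $\A_i=\A_{L_i}$. We have already checked (a), and (b) is Proposition \ref{noembedding}.

Suppose that $\A_i$ embeds into $\J^\theta$. Each element of the image lies in the Jordan extension of countably many free generators, so $\A_i$ embeds into $\J^\kappa$. Fix $j\ne i$. The subalgebra of $\A_j$ generated by the independent events $r_t$ has an RN sequence and is homogeneous of type $\kappa$. By Proposition \ref{seq-club} and Theorem \ref{main}, its Jordan extension is a copy of $\J^\kappa$ inside $\J(\A_j)$. So $\A_i$ embeds into $\J(\A_j)$, contrary to (b).
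\end{proof}

Theorems \ref{main} and \ref{equiv} describe the subalgebras of $\J^\kappa$ that are uniformly dense or have an independent complement. Theorem \ref{many} shows that for uncountable $\kappa$ not every measure of uniform density $\kappa$ embeds into $\J^\kappa$ at all. We leave the following question open.

\begin{problem}
For uncountable $\kappa$, is there an intrinsic description of all pairs $(\A,\mu)$ that embed metrically into $\J^\kappa$?
\end{problem}

\end{document}
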